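\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathfrak{o}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ff}{\mathfrak{f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Blow-up and Unbounded Growth for a Berger Plate\\ with a Damped Free Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Berger plate, without rotational inertia, under free-clamped boundary conditions with the shear damping $k|u_t|^{q-1}u_t$ on the free edge. Geredeli and Webster proved global well-posedness for $q=7$. They left open whether solutions are global under linear damping, and whether the dynamics for $q=7$ have an absorbing set. We answer both questions in the negative.

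On annular plates we exhibit open sets of radial data for which the deflection $h$ of the free edge obeys $h'\asymp h^{2/q}$. These solutions blow up in finite time if $1\le q<2$, grow exponentially if $q=2$, and grow like $t^{q/(q-2)}$ if $q>2$. Hence no power of damping makes the model dissipative, even when interior friction is added. The growth is driven by a boundary layer at the curved free edge. The main step of the proof bounds the work done by the large, time-dependent tension at that edge.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, whose boundary consists of a clamped part $\Gamma_0$ and a disjoint free part $\Gamma_1$. In Berger's model \cite{berger} the transverse deflection $u$ of a thin plate satisfies
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+k_0u_t+\Delta^2u+\Big(\gamma-\displaystyle\int_\Omega|\nabla u|^2\Big)\Delta u=p&\text{in }\Omega,\\
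u(0)=u_0,\quad u_t(0)=u_1 .
\end{cases}
\end{equation}
Here $p\in L^2(\Omega)$ is a static load, $\gamma\in\mathbb R$ is the in-plane prestress, and $k_0\ge0$ is an optional interior friction. We impose the free-clamped conditions with dissipation, called (FCD) in \cite{gw}:
\begin{equation}\label{fcd}
\begin{cases}
u=\partial_\nu u=0&\text{on }\Gamma_0,\\
\Delta u+(1-\mu)B_1u=0&\text{on }\Gamma_1,\\
\partial_\nu\Delta u+(1-\mu)B_2u-\mu_1u=g(u_t)&\text{on }\Gamma_1 .
\end{cases}
\end{equation}
With $\nu$ and $\tau$ the outer unit normal and the unit tangent, $B_1u=-D^2u(\tau,\tau)$ and $B_2u=\partial_\tau[D^2u(\nu,\tau)]$. The Poisson ratio satisfies $0<\mu<1$, and $\mu_1\ge0$. The damping is
\[
g(s)=k|s|^{q-1}s,\qquad k\ge0,\quad q\ge1 .
\]
We ask whether solutions exist for all time and, if they do, whether they stay bounded. Both properties will fail on the annuli
\begin{equation}\label{annulus}
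\Omega=\{\varrho<|\mathbf x|<1\},\qquad \Gamma_0=\{|\mathbf x|=\varrho\},\qquad\Gamma_1=\{|\mathbf x|=1\}.
\end{equation}

\vspace{.2cm}\noindent\textbf{Notation}: We write $r=|\mathbf x|$ and
\[
m=1-\mu,\qquad L=1-\varrho,\qquad N=\frac1{\log(1/\varrho)},\qquad \Phi(r)=N\log\frac r\varrho .
\]
Thus $L\le1/N\le L/\varrho$, and $\Phi$ is the harmonic function equal to $0$ on $\Gamma_0$ and to $1$ on $\Gamma_1$. The \emph{tension} is $T(t)=\int_\Omega|\nabla u|^2-\gamma$, and $\lambda=\sqrt T$ when $T>0$. For radial $u$, the deflection and the slope at the free edge are $h(t)=u(t,1)$ and $f(t)=u_r(t,1)$. We write $a\asymp b$ if $a/b$ stays between two positive constants, and $a\sim b$ if $a/b\to1$.

\subsection{Modeling Considerations}\label{modeling}

Berger's approximation replaces the membrane stress of the von Karman theory by the single scalar $T$. Its accuracy for plates with movable edges has long been questioned \cite{no}. In \eqref{fcd} the tension does not enter the balance of shear forces. It therefore acts at the edge as a \emph{follower force}, a classical source of non-conservative instability \cite{bolotin,js}.

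The following formal computation, which is not used in the proofs, shows the mechanism. Suppose that $T$ is large and that inertia can be ignored. Away from the boundary $u$ is then almost harmonic, so $u\approx h\Phi$, $f\approx Nh$ and $\lambda\approx\sqrt{2\pi N}\,h$. On the curved edge, however, the moment condition demands $\Delta u=mf\neq0$. A boundary layer $\Delta u\approx mfe^{-\lambda(1-r)}$ forms, and the shear condition becomes
\begin{equation}\label{formal}
g(h')\approx\lambda mf\approx m\sqrt{2\pi}\,N^{3/2}h^2 .
\end{equation}
So the layer pushes the edge away from rest, and the damping determines only how fast the edge moves.

\subsection{Previous Results and Mathematical Motivation}

For clamped or hinged edges Berger's nonlinearity has a potential, and the theory in \cite{cl} applies. Attractors under hinged boundary dissipation are constructed in \cite{gw,agw}.

The closest work is that of Geredeli and Webster \cite{gw}. Under (FCD) with $g(s)=|s|^6s$ they obtain a global semiflow on any smooth domain. In the remark following their Theorem 1.1 they pose global existence under linear damping as an open problem. They also leave undecided whether their semiflow is dissipative.

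Other treatments of a free edge remove the non-conservative term. For beams, Ma \cite{ma} and Howell, Toundykov and Webster \cite{htw} include the tension in the shear condition. In the hinged-free plate of \cite{bglw} the tension acts only parallel to the free edges. For an undamped beam with the unmodified conditions, \cite{hhww,htw} report unbounded growth in finite difference simulations. A beam has no edge curvature, so the mechanism \eqref{formal} is absent there. We know of no earlier proof of blow-up, or of unboundedness, for \eqref{plate}--\eqref{fcd}.

\subsection{Functional Setting}

The finite energy space is $\mathscr H=H^2_{\Gamma_0}(\Omega)\times L^2(\Omega)$, where the subscript indicates the clamped conditions on $\Gamma_0$. Let $\mathscr D$ be the set of \emph{radial} pairs
\[
(u_0,u_1)\in (H^4\cap H^2_{\Gamma_0})(\Omega)\times H^2_{\Gamma_0}(\Omega)
\]
that satisfy \eqref{fcd} with $(u,u_t)=(u_0,u_1)$. We give $\mathscr D$ the topology of $H^4\times H^2$. Each datum in $\mathscr H$ has a unique solution on a maximal interval $[0,t_*)$; see Section \ref{sec:wp}.

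\subsection{Main Results and Discussion}

In both theorems $\Omega$ is the annulus \eqref{annulus}. The parameters $\gamma\in\mathbb R$ and $\mu_1,k_0\ge0$ are arbitrary, and so is the radial load $p\in L^2(\Omega)$. All of them may be zero.

\begin{theorem}\label{linear}
There is an absolute constant $\eps_0>0$ with the following property. Let $g(s)=ks$ with $k\ge0$, let $2/3\le\varrho<1$, and assume
\begin{equation}\label{small}
(1-\mu)\min\{\log(1/\varrho),\,1/k\}\le\eps_0 .
\end{equation}
Then there is a nonempty open subset of $\mathscr D$, containing $C^\infty$ data, whose solutions have $t_*<\infty$ and
\[
h(t)\asymp\|\nabla u(t)\|_{L^2(\Omega)}\asymp (t_*-t)^{-1}.
\]
\end{theorem}

Condition \eqref{small} holds on every sufficiently thin annulus, for all $k\ge0$ and all $\mu$ at once. It also holds for every $\varrho\ge2/3$ when the damping coefficient $k$ is \emph{large}. For superlinear damping no such condition is needed.

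\begin{theorem}\label{power}
Let $q>1$, $k>0$ and $0<\mu<1$. Assume either that $2/3\le\varrho<1$, or that $q>2$, $k_0>0$ and $0<\varrho<1$. Put $c_q=\big(m\sqrt{2\pi}\,N^{3/2}/k\big)^{1/q}$. Then there is a nonempty open subset of $\mathscr D$, containing $C^\infty$ data, whose solutions satisfy
\[
h\to\infty,\qquad h'\sim c_qh^{2/q},\qquad u/h\to\Phi\ \text{ in }H^1(\Omega)\qquad\text{as }t\to t_* .
\]
In particular:
\begin{itemize}
\item if $1<q<2$, then $t_*<\infty$ and $h\sim\big[c_q(\frac2q-1)(t_*-t)\big]^{-q/(2-q)}$;
\item if $q=2$, then $t_*=\infty$ and $\log h\sim c_2t$;
\item if $q>2$, then $t_*=\infty$ and $h\sim\big[c_q(1-\frac2q)t\big]^{q/(q-2)}$.
\end{itemize}
\end{theorem}

The case $q=7$, $k=1$, $k_0=0$ answers the second question from \cite{gw}.

\begin{corollary}
Let $2/3\le\varrho<1$ and let $p$ be radial. The semiflow of \cite[Theorem 1.1]{gw} has trajectories with $\|\nabla u(t)\|_{L^2(\Omega)}\asymp t^{7/5}$ as $t\to\infty$. It has no bounded absorbing set and no global attractor.
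\end{corollary}

\begin{remark}
Stability is proved only under radial perturbations in $H^4\times H^2$. The value $q=2$ is the exact blow-up threshold for the solutions constructed here. Whether \emph{every} solution is global when $2\le q<7$ remains open.
\end{remark}

\subsection{Technical Challenges and Contributions}

\subsubsection{Principal Challenges}
To justify \eqref{formal} we must control the vibrations superposed on the slow motion. The slow motion has the relative growth rate $h'/h\asymp\lambda^{2/q-1}$, which tends to zero when $q>2$. The vibrations cross the plate about $\lambda$ times per unit time or more, and the tension does work on them at each reflection. A trace estimate therefore gives a growth rate that is far too large. Nor is this work of one sign: at low frequencies the damped edge formally feeds energy into the vibrations, at a rate comparable to $h'/h$. For this reason the constants matter, and this is the source of the restriction $\varrho\ge2/3$.

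\subsubsection{Principal Contributions}
\begin{itemize}
\item We identify the curvature instability \eqref{formal} and prove that it governs an open set of radial solutions.
\item We split the edge velocity into a slow part, which solves an ordinary differential equation, and a remainder. The work on the slow part is bounded with an explicit constant. The work on the remainder is controlled by two identities for a beam on a half-line (Lemma \ref{halfline}).
\end{itemize}
The flux and equipartition multipliers that we use are standard \cite{lagnese,cl}. Correcting a higher order energy by a multiple of $(T')^2$ is a device from the theory of the Kirchhoff equation \cite{poh}. Freezing coefficients and transforming in time follows the usual approach to hyperbolic boundary problems \cite{kreiss}.

\section{Local Well-Posedness and Radial Identities}\label{sec:wp}

We use the abstract theory of \cite[Section 2.4]{cl}, as recalled in \cite[Theorem 2.1]{gw}. Its hypotheses are checked for (FCD) in \cite[Lemma 3.1]{gw}. That verification uses only that $g$ is continuous and nondecreasing with $g(0)=0$, and the term $k_0u_t$ is Lipschitz. The differentiability stated below is the usual one for locally Lipschitz perturbations of maximal monotone operators \cite[Chapter IV]{showalter}.

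\begin{theorem}\label{lwp}
For each datum in $\mathscr H$, problem \eqref{plate}--\eqref{fcd} has a unique maximal generalized solution $(u,u_t)\in C([0,t_*);\mathscr H)$. If $t_*<\infty$, it is unbounded in $\mathscr H$. For data in $\mathscr D$ the solution is strong: $(u,u_t)$ is locally Lipschitz and right differentiable in $\mathscr H$ on $[0,t_*)$, and $u$ is locally bounded in $H^4$.
\end{theorem}

By uniqueness, radial data and loads give radial solutions. We replace $u$ by $\sqrt{2\pi}\,u$. This rescales $p$ and multiplies $k$ by $(2\pi)^{(1-q)/2}$, and we keep the same letters. From now on
\[
(v_1,v_2)=\int_\varrho^1v_1v_2\,r\,dr,\qquad \|v\|^2=(v,v),\qquad T=\|u_r\|^2-\gamma .
\]
With $w=\Delta u$ the problem reads
\begin{equation}\label{radial}
\begin{cases}
Tw-\Delta w=u_{tt}+k_0u_t-p,\\
u=u_r=0\ \text{ at }r=\varrho,\qquad w=mf,\quad w_r=\mu_1h+g(h')\ \text{ at }r=1 .
\end{cases}
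\end{equation}
The bending form is
\[
a(v,\Psi)=\int_\varrho^1\Big(v_{rr}\Psi_{rr}+\frac\mu r(v_{rr}\Psi_r+v_r\Psi_{rr})+\frac{v_r\Psi_r}{r^2}\Big)r\,dr+\mu_1v(1)\Psi(1).
\]
For $v\in H^2_{\Gamma_0}$ it satisfies $\|v_{rr}\|^2\le a(v,v)$ and $\|\Delta v\|^2\le a(v,v)+mv_r(1)^2$.

We work with the time derivative of the equation. Put
\[
V=u_t,\qquad W=\Delta V,\qquad G=g'(h')h'',\qquad \ff=T'w-k_0V_t .
\]
Then, for $\Psi\in H^2_{\Gamma_0}$,
\begin{equation}\label{weak}
(V_{tt},\Psi)+a(V,\Psi)-T(W,\Psi)+G\Psi(1)=(\ff,\Psi).
\end{equation}
The corresponding energy is
\[
E_1=\tfrac12\big(\|V_t\|^2+a(V,V)+T\|V_r\|^2\big)+\tfrac14(T')^2 .
\]

\begin{lemma}\label{identities}
Let the datum lie in $\mathscr D$, and let $h'>0$ on $[0,t_1]\subset[0,t_*)$. Then $(V,V_t)\in C([0,t_1];\mathscr H)$ and $h'',T''\in L^2(0,t_1)$. Moreover,
\begin{align}
E_1'&=\tfrac32T'\|V_r\|^2-k_0\|V_t\|^2+\big((Tf)'-G\big)h'',\label{energy}\\
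(V_t,V)'&=2\|V_t\|^2-2E_1-k_0(V_t,V)+\big((Tf)'-G\big)h'.\label{equi}
\end{align}
If $P(t,r)$ is $C^1$ in $t$, smooth in $r$, and vanishes at $r=\varrho$, then
\begin{align}
P(1)\big(h''^2+Tf'^2\big)={}&\frac d{dt}\int2PV_tV_r\,dr-2\int(P_tV_t+P\ff)V_r\,dr+2P(1)(G+\mu_1h')f'\notag\\
&+\int\Big[P_r(V_t^2+TV_r^2+3W^2)-\frac{2P}r(TV_r^2+2W^2)+2P_{rr}WV_r\Big]dr\notag\\
&+O\Big(\int(|P|+|P_r|)|WV_r|\,dr+(|P|+|P_r|)(1)f'^2\Big).\label{flux}
\end{align}
\end{lemma}

\begin{proof}
We first compute formally. We have $T'=2(u_r,V_r)=2fh'-2(w,V)$, and so
\begin{equation}\label{T2}
T''=2\|V_r\|^2+2fh''-2(w,V_t).
\end{equation}
Testing \eqref{weak} with $V_t$ and with $V$, and using these two formulas, gives \eqref{energy} and \eqref{equi}.

For \eqref{flux}, take the inner product of $V_{tt}+\Delta W-TW=\ff$ with $2\tilde PV_r$, where $\tilde P=P/r$. The terms $V_{tt}$ and $TW$ need one integration by parts each. For $\Delta W$ use Green's formula and
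\[
\Delta(\tilde PV_r)=\tilde PW_r+2\tilde P_r(W-V_r/r)+(\Delta\tilde P+\tilde P/r^2)V_r .
\]
The boundary terms at $\varrho$ vanish, because $P=V_r=0$ there. At $r=1$ we have $W=mf'$, $V_{rr}=-\mu f'$ and $W_r=G+\mu_1h'$.

To justify the computations, apply them to the forward difference quotients $V^\delta$ of $u$ in time. These have the regularity of a strong solution. They satisfy $V^\delta_{tt}+\Delta^2V^\delta=F^\delta$, where $F^\delta$ converges in $L^2(0,t_1;L^2)$. The traces $V^\delta_t(\cdot,1)$ are bounded in $L^2(0,t_1)$. If $k>0$ this follows from the linear energy identity, since $g'$ is bounded below on the range of $h'$. If $k=0$ it follows from the flux identity for this linear equation. Hence $h''\in L^2$, and the difference quotients of $h'$ and $g(h')$ converge in $L^2$. The energy identity for $V^\delta-V^{\delta'}$, with right differentiability at $t=0$, now gives convergence in $C([0,t_1];\mathscr H)$. So every term passes to the limit.
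\end{proof}

The boundary layers are described by modified Bessel functions. Let $\psi_0,\psi_1$ solve $\Delta\psi=\lambda^2\psi$ with $\psi_0(\varrho)=\psi_1(1)=1$ and $\psi_0(1)=\psi_1(\varrho)=0$. Put
\[
\phi(r)=\frac{I_0(\lambda r)}{(I_0(\lambda\,\cdot),1)},\qquad n=\frac{\lambda I_0(\lambda)}{I_1(\lambda)},\qquad\xi=\lambda(1-r).
\]
The standard expansions at infinity give, for large $\lambda$,
\begin{equation}\label{bessel}
\begin{gathered}
0\le\psi_0\lesssim e^{-\lambda(r-\varrho)},\qquad0\le\psi_1\lesssim e^{-\xi},\qquad(\psi_0,1)\asymp\lambda^{-1},\qquad n=\lambda+O(1),\qquad|dn/d\lambda|\le2,\\
r\phi=\lambda e^{-\xi}+O(e^{-\xi/2}),\qquad\int_\varrho^r\phi\,s\,ds=e^{-\xi}+O(\lambda^{-1}e^{-\xi/2}),\qquad|\partial_\lambda\phi|\lesssim e^{-\xi/2}.
\end{gathered}
\end{equation}
By Green's formula, for any radial $v\in H^2$,
\begin{equation}\label{green}
(\lambda^2v-\Delta v,\phi)=\lambda^2v(1)-n\,v_r(1)+O\big(e^{-\lambda L/2}\|v\|_{H^2}\big).
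\end{equation}

\section{Estimates at Large Deflection}\label{sec:est}

\subsection{Overview of the Proof}

We assume that the solution follows the predicted motion on an interval $[0,t_1]$, and we show that it then does so with better constants. Lemmas \ref{profile}--\ref{ode} control the slow motion. Lemmas \ref{work} and \ref{close} control the vibrations.

Define $c>0$ and $\sigma\ge0$ as follows. If $q>1$, let $kc^q=mN^{3/2}$ and $\sigma=0$. If $q=1$, let $\sigma>0$ solve $2\sigma^2+k\sigma=mN$, and let $c=\sigma\sqrt N$. We use the following powers of $h$:
\begin{gather*}
\ell=\sqrt N\,h,\qquad X=ch^{2/q},\qquad\beta=X/h,\qquad K=g'(X),\\
E_*=\beta^2\ell^4=N\ell^2X^2,\qquad B=Ah^{1-1/q}E_*,\qquad\theta=h^{-\Theta},\quad\Theta=3+\frac{2.92}q .
\end{gather*}
Here $A\ge1$ is a constant. The quantities $\ell$, $X$ and $\beta$ are the predicted values of $\lambda$, $h'$ and $h'/h$. In all cases
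\begin{equation}\label{balance}
k\ell X^q+2\sigma^2\ell^2h=mN\ell^2h,\qquad\beta/\ell\to\sigma\ \text{ as }h\to\infty .
\end{equation}

Let $y=(V,\phi)$ be the mean velocity in the layer. We define the \emph{slow velocity} $z$ by
\begin{equation}\label{zdef}
z'=mTf-n\big(\mu_1h+g(z)\big),\qquad z(0)=y(0),
\end{equation}
and we put
\[
x=h'-z,\qquad d=y-z,\qquad D=h''^2+\ell^4x^2 .
\]

\begin{definition}
Given constants $C_0,h_*\ge1$ and $0<\eps\le1/(10q)$, a datum in $\mathscr D$ is \emph{admissible} if at $t=0$
\[
h>h_*,\qquad\Big|\frac T{\ell^2}-1\Big|,\ \Big|\frac{h'}X-1\Big|,\ \Big|\frac zX-1\Big|<\frac\eps2,\qquad E_1+\frac{z'^2}m<C_0E_* .
\]
\end{definition}

Admissible data form an open subset of $\mathscr D$. The constant $C_0$ is fixed in Lemma \ref{data}, independently of $\eps$ and $A$. For the rest of this section the datum is admissible, and on $[0,t_1]$ we assume
\begin{gather}
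\Big|\frac T{\ell^2}-1\Big|,\ \Big|\frac{h'}X-1\Big|,\ \Big|\frac zX-1\Big|\le\eps,\label{B1}\\
E_1(t)+\frac12\int_0^tKD\le B(t).\label{B2}
\end{gather}
Then $h$ is increasing, and
\begin{equation}\label{scales}
\lambda\asymp h,\qquad\beta\asymp\lambda^{2/q-1}\lesssim\lambda,\qquad K\beta\lesssim\lambda,\qquad B\asymp\lambda^{3+3/q},\qquad\beta\lambda^2\lesssim B^{1/2}.
\end{equation}
If $q>1$, then $K\asymp\lambda/\beta$ is a positive power of $\lambda$. By interpolation, $f'^2\lesssim B/\lambda$.

\vspace{.2cm}\noindent\textbf{Conventions.}
\begin{itemize}
\item The constant $C$ depends only on $q$, and also on $\varrho$ when $\varrho<2/3$. The constant $C_\eps$ may also depend on $\eps$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on all parameters, including $\eps$ and $A$. They do not depend on $h_*$, $t_1$ or the solution.
\item We write $o(1)$ for a quantity that is $O(h^{-\alpha})$ for some $\alpha>0$, and $\sm$ for a quantity bounded by $CA\sigma/N+o(1)$. We choose $\eps$ first and $A$ second. Then we take $\sigma/N$ and $1/h_*$ so small that the finitely many quantities $\sm$ below are at most $\eps/10$. For $q>1$ this restricts only $h_*$.
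\item A \emph{block} is a subinterval $J\subset[0,t_1]$ on which $h$ varies by at most a factor $2$. Thus $|J|\lesssim1/\beta$. If $b$ is comparable to a power of $h$ and $i\in\{1,2\}$, then $v=O_i(b)$ means that $\int_J|v|^i\,dt\lesssim b^i/\beta$ on every block.
\item We write $\err$ for a quantity bounded by $(C\eps+C_\eps/A+\sm)\,\theta(t_1)B(t_1)$.
\end{itemize}
The function $\theta B$ is a multiple of $h^{0.08/q}$, so $\int_0^{t_1}\theta\beta B\le C\theta(t_1)B(t_1)$. Hence $\int_0^{t_1}\theta v=\err$ whenever $|v|\le(C\eps+\sm)\beta B+C_\eps\beta E_*$. Summing over dyadic blocks gives the same conclusion when $v=O_1(o(1)\beta B)$.

\subsection{The Profile and the Traces}

\begin{lemma}\label{profile}
We have $w=w_0+mf\psi_1+w(\varrho)\psi_0$, where $\|w_0\|\le C\ell^{-2}B^{1/2}$ and $|w(\varrho)|\lesssim\lambda^2$. Moreover,
\[
f=Nh(1+\sm),\qquad\|(u-h\Phi)_r\|=\sm\,\ell,\qquad T=\ell^2(1+\sm),\qquad T'=2Nhh'(1+\sm).
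\]
\end{lemma}

\begin{proof}
Let $w_0$ solve $(T-\Delta)w_0=V_t+k_0V-p$ with zero Dirichlet data. The decomposition and the bound on $w_0$ follow from \eqref{radial} and \eqref{B2}. Put
\[
\omega=\frac{Ah^{1-1/q}\beta}{N\ell}.
\]
This equals $A\sigma/N$ if $q=1$ and is $o(1)$ if $q>1$, so $\omega=\sm$. Also $B=\omega N\beta\ell^5$ and $B^{1/2}\le\omega N\ell^3$.

The clamped conditions give $(w,1)=f$ and $(w,\Phi)=f-Nh$. The first relation and \eqref{bessel} yield $|w(\varrho)|\lesssim\lambda(|f|+\|w_0\|)$. Since $(\psi_0,\Phi)\lesssim\lambda^{-2}$, the second yields
\begin{equation}\label{slope}
f-Nh=(w_0,\Phi)+O\big(\lambda^{-1}(|f|+\|w_0\|)\big).
\end{equation}
Here $|(w_0,\Phi)|\le L^{1/2}\|w_0\|\le C\omega Nh$. This proves the claims on $f$ and $w(\varrho)$.

If $\Psi$ vanishes at both endpoints, then $|\Psi|\lesssim\mathrm{dist}(r,\{\varrho,1\})^{1/2}\|\Psi_r\|$. Therefore
\begin{equation}\label{dual}
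|(w,\Psi)|\le\Big(CL\|w_0\|+O\big(\lambda^{-3/2}(|f|+|w(\varrho)|)\big)\Big)\|\Psi_r\| .
\end{equation}
Let $v=u-h\Phi$. As $\Phi$ is harmonic, we have
\[
T=\ell^2+\|v_r\|^2-\gamma,\qquad\|v_r\|^2=-(w,v),\qquad T'=2Nhh'-2(w,v_t),\qquad\|v_{rt}\|\le\|V_r\| .
\]
By \eqref{dual}, $\|v_r\|\le C\omega\ell+O(\lambda^{1/2})$ and $|(w,v_t)|\le C\omega\beta\ell^2+O(\lambda^{-1/2}B^{1/2})$. The last term is $O(\lambda^{-1/(2q)}\beta\ell^2)$. Since $NhX=\beta\ell^2$, the remaining claims follow.
\end{proof}

The energy in the two layers, and the traces at the free edge, are measured by
\[
\mathsf e=\int_\varrho^1\big(e^{-\ell(1-r)/4}+e^{-\ell(r-\varrho)/4}\big)(V_t^2+TV_r^2+W^2)\,dr,\qquad M_0^2=B+h''^2+Tf'^2+\ell\,\mathsf e .
\]

\begin{lemma}\label{traces}
On every block $J$,
\begin{equation}\label{M0}
\int_JM_0^2\lesssim\big(|J|+\lambda^{-1}+K\lambda^{-2}\big)B .
\end{equation}
In particular $M_0=O_2(B^{1/2})$. Moreover, with $\rho_*=2\log(1/\varrho)/(1-\varrho^2)$,
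\begin{align}
\frac1N\int_0^{t_1}\theta\beta\,Tf'^2&\le2\rho_*\int_0^{t_1}\theta\beta\big(E_1+a(V,V)\big)+\err,\label{sharp}\\
\int_0^{t_1}\theta\beta\|V_t\|^2&=\int_0^{t_1}\theta\beta E_1+\err.\label{equi2}
\end{align}
\end{lemma}

\begin{proof}
Take $P=(r^2-\varrho^2)/2$ in \eqref{flux}, so that $P_r=r$. By Lemma \ref{profile} we have $|T'|\le C\beta\ell^2$. Since $P$ vanishes at $\varrho$, the same lemma gives
\begin{equation}\label{force}
\frac1{NP(1)}\Big|\int P\ff V_r\,dr\Big|\le\frac{C\beta}{N\ell}B+O\big(\beta\lambda^{3/2}B^{1/2}+B/\lambda\big)=\sm B .
\end{equation}
The terms containing $WV_r$, $f'^2$ without the factor $T$, or $h'f'$ are $O(B/\lambda)$, and so is $\int PV_tV_r\,dr$. Also
\[
2|Gf'|\le\tfrac12Tf'^2+O(K^2\lambda^{-2}h''^2),\qquad\int_JKh''^2\lesssim B .
\]
Integrating over $J$ bounds $\int_J(h''^2+Tf'^2)$ as in \eqref{M0}.

Next take $P_r=\ell(e^{-\ell(1-r)/4}+e^{-\ell(r-\varrho)/4})$. Then $0\le P\le8$, $|P_t|\lesssim\beta$ and $|P_{rr}|\le\ell P_r/4$. The second line of \eqref{flux} is at least $\frac12\ell\mathsf e-O(B)$, and the third line is $O(B)$. The forcing satisfies
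\[
\Big|\int(P_tV_t+P\ff)V_r\,dr\Big|\lesssim B+\beta\lambda^2(\ell\mathsf e)^{1/2}\lesssim B+B^{1/2}(\ell\mathsf e)^{1/2}.
\]
Together with the trace bound just proved, this gives \eqref{M0}.

For \eqref{sharp}, return to the first multiplier and note that $NP(1)=1/\rho_*$. The second line of \eqref{flux} is at most $2E_1+2a(V,V)+O(B/\lambda)$. Multiply \eqref{flux} by $\theta\beta/(NP(1))$ and integrate in time. We have
\[
\frac\beta{NP(1)}\Big|\int PV_tV_r\,dr\Big|\le\frac{C\beta}{N\ell}B=\sm B,\qquad|(\theta\beta)'|\le C\theta\beta^2,
\]
so the time derivative contributes $\err$. By \eqref{B2} and \eqref{scales}, $G=O_2(\lambda^{1/2}B^{1/2})$, so $Gf'=O_1(\lambda^{-1/2}B)$. With \eqref{force}, this proves \eqref{sharp}.

For \eqref{equi2}, multiply \eqref{equi} by $\theta\beta$ and integrate. Here $\beta|(V_t,V)|\le C\beta LB/\ell=\sm B$ and $Gh'=O_1(\lambda^{-1/2}B)$. Finally,
\[
|(Tf)'h'|\le\eps\,Tf'^2/N+C_\eps E_*,
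\]
and this contributes $\err$ by \eqref{sharp}.
\end{proof}

\subsection{The Slow Velocity}

Fix a smooth function $\zeta_0:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\eps,\infty)$, and satisfies $|s\zeta_0'(s)|\le\eps$. Put $\zeta(r)=\zeta_0((1-r)/L)$.

By \eqref{B1} we may write $n(g(h')-g(z))=\varkappa x$, where $|\varkappa-\ell K|\le C\eps\ell K$ and $\varkappa\ge0$. Apply \eqref{green} to $w$, whose $H^2$ norm is bounded by a power of $\lambda$. With \eqref{radial} and \eqref{zdef} we obtain
\begin{equation}\label{layer}
(V_t,\phi)=z'-\varkappa x+O(\lambda^{-1}B^{1/2}).
\end{equation}
The error comes from $|(p,\phi)|\lesssim\lambda^{1/2}$ and $|(V,\phi)|\lesssim\|V_r\|$.

\begin{lemma}\label{slow}
We have
\begin{gather}
\lambda^3d^2\le(\tfrac34+C\eps)B,\qquad|x|\lesssim\lambda^{-3/2}B^{1/2},\qquad x=O_2(\lambda^{-2}B^{1/2}),\label{xd}\\
|z'|\lesssim B^{1/2},\qquad z'=O_2(\beta\lambda^{-1}B^{1/2}),\qquad z''=O_2(\lambda B^{1/2}),\label{zprime}\\
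\int_0^{t_1}\theta\,|(Tf)'z'|\le\frac1{qN}\int_0^{t_1}\theta\beta\,Tf'^2+\err.\label{slowwork}
\end{gather}
\end{lemma}

\begin{proof}
Since $(\phi,1)=1$, we have $h'-y=\int V_r\big(\int_\varrho^r\phi\,s\,ds\big)dr$. By \eqref{bessel}, $|h'-y|\lesssim\lambda^{-2}M_0$ and
\[
h'-y=\lambda^{-1}\int_0^\infty e^{-\xi}\zeta V_r\,d\xi+O(\lambda^{-5/2}B^{1/2}).
\]
Applying \eqref{38} from the Appendix to $\zeta V_r$ gives
\begin{equation}\label{hy}
\lambda^3(h'-y)^2\le(\tfrac34+C\eps)B .
\end{equation}
Next, $(V,\phi_t)=(V-h',\phi_t)=O(\beta\lambda^{-2}(\ell\mathsf e)^{1/2})$, and $x=d+(h'-y)$. So \eqref{layer} gives
\begin{equation}\label{deq}
d'+\varkappa d=-\varkappa(h'-y)+O\big(\lambda^{-1}(B+\ell\mathsf e)^{1/2}\big),\qquad d(0)=0 .
\end{equation}

If $q=1$, then $\beta\asymp\lambda$ and $B\asymp\lambda^6$, and the right side of \eqref{deq} is $O_1(\beta\lambda)$. Hence $|d|\lesssim\lambda\asymp\lambda^{-2}B^{1/2}$, and \eqref{xd} follows.

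If $q>1$, then $\varkappa\asymp\lambda K\asymp\lambda^2/\beta$. The last term of \eqref{deq} is therefore $\varkappa\cdot o(1)\lambda^{-3/2}B^{1/2}$. Since $\ell^{-3}B$ is increasing, Duhamel's formula and \eqref{hy} give the two pointwise bounds in \eqref{xd}. As $\beta=o(1)\varkappa$, the function $\tilde d=\ell^2B^{-1/2}d$ satisfies
\[
(\tilde d^{\,2})'+\varkappa\,\tilde d^{\,2}\lesssim\varkappa M_0^2/B .
\]
Multiply by $h\beta^2\ell^{-2}$ and integrate. The derivative of this weight is absorbed on the left, and we get $\int_0^th\beta\tilde d^{\,2}\lesssim h(t)$. Thus $\tilde d=O_2(1)$, which completes \eqref{xd}.

Now differentiate \eqref{zdef}:
\begin{equation}\label{z2}
z''+ng'(z)z'=m(Tf)'+S,\qquad S=-n'(\mu_1h+g(z))-n\mu_1h' .
\end{equation}
By Lemma \ref{profile} and \eqref{balance}, $|S|+m|T'f|\le Cm\beta\ell^2Nh$. Put $\kappa=qmN\ell^2/\beta$. By \eqref{balance}, $\kappa=\ell K$ if $q>1$, and $\kappa=k\ell+2\beta$ if $q=1$. In the latter case $\Theta\ge4$. So in both cases
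\[
ng'(z)+\frac{\Theta h'}{2h}\ge(1-C\eps)\kappa .
\]
Define
\[
\mathcal I=\int_0^{t_1}\theta\kappa z'^2,\qquad\mathcal J=\int_0^{t_1}\frac\theta\kappa\big(m|(Tf)'|+|S|\big)^2 .
\]
Multiplying \eqref{z2} by $2\theta z'$ and using Young's inequality gives
\begin{equation}\label{IJ}
\theta(t_1)z'(t_1)^2+(1-C\eps)\mathcal I\le\mathcal J+\theta(0)z'(0)^2 .
\end{equation}
Admissibility gives $z'(0)^2\le C_0mE_*(0)$, and
\[
\frac{\mathcal J}m\le\int_0^{t_1}\theta\beta\Big((1+C\eps)\frac{Tf'^2}{qN}+C_\eps E_*\Big).
\]
Since $m\int\theta|(Tf)'z'|\le\frac12(\mathcal I+\mathcal J)$, these bounds and \eqref{sharp} prove \eqref{slowwork}. They also show that the right side of \eqref{IJ} is $O(\theta(t_1)B(t_1))$. As $t_1$ may be replaced by any earlier time, the first two bounds in \eqref{zprime} follow. The third follows from \eqref{z2}.
\end{proof}

\begin{lemma}\label{ode}
The bounds \eqref{B1} hold with $3\eps/4$ in place of $\eps$. The ratio $Z=z/X$ satisfies
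\begin{equation}\label{Zeq}
Z'=\frac{mN\ell^2}\beta\Big(1-(1-\alpha)Z^q-\alpha Z^2+\sm\Big),\qquad\alpha=\frac{2\sigma^2}{mN}\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{xd}, $|x|\lesssim\lambda^{3/(2q)}=o(1)X$. Thus $h'=X(Z+o(1))$. We have $XZ'=z'-\frac2q\beta h'Z$. Inserting \eqref{zdef}, Lemma \ref{profile} and \eqref{balance} gives \eqref{Zeq}. Its right side is negative at $Z=1+\eps/2$ and positive at $Z=1-\eps/2$. Hence $|Z-1|\le\eps/2$ on $[0,t_1]$. This gives the bounds on $z$ and $h'$, and the bound on $T$ is in Lemma \ref{profile}.
\end{proof}

\subsection{The Work of the Tension at the Free Edge}

In \eqref{energy} we split $(Tf)'h''=(Tf)'z'+(Tf)'x'$. The first part was bounded in \eqref{slowwork}. For the second we freeze coefficients on time windows of length about $\delta$, where
\[
\Lambda=\ell^{1/2}+\beta,\qquad\eta=\ell^{-1}\Lambda^{3/4},\qquad\delta=\frac1{\ell^2\eta}.
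\]
Since $\lambda^{1/2}\lesssim\Lambda\lesssim\lambda$ and $\beta\le\Lambda$, we have
\begin{equation}\label{window}
\eta=o(1),\qquad\lambda^{-1}+\beta\delta+\beta\lambda^{-3/2}=o(1)\eta,\qquad\lambda\delta=o(1).
\end{equation}

\begin{lemma}\label{work}
We have
\[
\int_0^{t_1}\theta(Tf)'x'\le\tfrac12\theta(t_1)E_1(t_1)+\mathcal B+\int_0^{t_1}\theta K\big[(\tfrac12+C\eps)h''^2-(\tfrac12-C\eps)\ell^4x^2\big]+\err .
\]
Here $\mathcal B=0$ if $t_1\le2\delta(0)$, and otherwise
\[
\mathcal B=\tfrac38\theta(t_1)B(t_1)+\tfrac12\theta(0)\sup_{[0,\delta(0)]}E_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Small terms.} Put $M=M_0+\lambda^2|x|+\lambda^{-1}|z''|$. By Lemmas \ref{traces} and \ref{slow}, $M=O_2(B^{1/2})$. We also have
\[
D^{1/2}+|z'|=O_2(\beta\Lambda^{-1}B^{1/2}).
\]
For $z'$ this follows from \eqref{zprime}. If $\beta\gtrsim\lambda^{1/2}$, use $D^{1/2}\lesssim M$. Otherwise $q>1$ and $K\asymp\lambda/\beta$, and we use \eqref{B2}.

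Let $J_j$ be intervals of length $O(\delta)$ with bounded overlap, and let $\theta_j$ be a value of $\theta$ on $J_j$. Since $\lambda\eta/\Lambda=o(1)$, the Cauchy--Schwarz inequality on each block gives
\begin{equation}\label{Pi}
\sum_j\theta_j\Pi_j=o(1)\,\theta(t_1)B(t_1),\qquad\text{where}\quad\Pi_j=\lambda\eta\,\|M\|_{L^2(J_j)}\big\|D^{1/2}+|z'|\big\|_{L^2(J_j)} .
\end{equation}

Write $(Tf)'=Tf'+T'f$. By \eqref{T2} and Lemma \ref{profile},
\[
|T''|\lesssim\lambda^{-2}B+\lambda|h''|+\lambda^{3/2}\mathsf e^{1/2}\lesssim\lambda M .
\]
Hence $|(\theta T'f)'x|\lesssim\theta MD^{1/2}$, and $MD^{1/2}=O_1(\Lambda^{-1}\beta B)$. Also $|T'fx|\lesssim\lambda^{-1/2}B$. An integration by parts shows that $\int\theta T'fx'=\err$. It remains to estimate $\int\theta Tf'x'$.

\vspace{.15cm}\emph{Step 2: Windows.} If $t_1>2\delta(0)$, choose times $0=\tau_0<\tau_1<\dots<\tau_{j_*}=t_1$ with $\tau_1=\delta(0)$ and $\tau_{j+1}-\tau_j\asymp\delta(\tau_j)$. Choose smooth functions $\chi_j\ge0$ with $\sum\chi_j^2=1$ on $[0,t_1]$ and $|\chi_j^{(i)}|\lesssim\delta^{-i}$ for $i=1,2$. We take $\chi_j$ supported in the interval $J_j$ between the neighbors of $\tau_j$, with $J_0=[0,\tau_1]$ and $J_{j_*}=[\tau_{j_*-1},t_1]$. We take $\chi_0$ nonincreasing and $\chi_{j_*}$ nondecreasing. If $t_1\le2\delta(0)$, we use the single window $J_0=[0,t_1]$ with $\tau_0=0$ and $\chi_0=1$.

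Let $\lambda_j=\lambda(\tau_j)$ and $\theta_j=\theta(\tau_j)$. On $J_j$ the relative variation of $T$ and $\theta$ is $O(\beta\delta)$. By \eqref{window} and \eqref{Pi},
\[
\int_0^{t_1}\theta Tf'x'=\sum_j\theta_j\mathcal W_j+\err,\qquad\mathcal W_j=\lambda_j^2\int\chi_j^2f'x'\,dt .
\]
On $J_j$ we use the variables $s=\lambda_j^2t$ and $\xi=\lambda_j(1-r)$. Put
\[
y_j=\int_0^\infty e^{-\xi}\zeta V\,d\xi,\qquad d_j=y_j-z .
\]
By \eqref{bessel}, the kernels $\lambda_je^{-\xi}\zeta$ and $r\phi$ differ by $O(\eta\lambda e^{-\xi/3})$. Both have mass $1$, up to exponentially small terms which we omit from now on. Hence \eqref{layer} gives
\begin{equation}\label{dj}
d_j'=-\varkappa x+O(\eta M),\qquad d_j=d+o(1)\lambda^{-3/2}B^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{gain}
\lambda_j^3\int\chi_j^2\,x\,d_j'\,dt\le-(1-C\eps)\int\chi_j^2K\ell^4x^2\,dt+O(\Pi_j).
\end{equation}

\emph{Step 3: Reduction to the half-line.} Let $U=\zeta(V-z)$, and take $\Psi=r^{-1}\zeta(r)\varphi(\xi)$ in \eqref{weak}. Then $U$ solves equation \eqref{half} of the Appendix with $\Sigma=\lambda_j^{-3}G$. The remainder $\lambda_j^3\langle\cR,\varphi\rangle$ is a finite sum of terms of the following types, where $b$ denotes bounded coefficients supported in $\operatorname{supp}\zeta$:
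\begin{gather*}
\int b\,\partial_r^i(V-z)\,\partial_r^l\varphi\,dr\quad(i,l\le2,\ i+l\le3),\qquad\lambda^2\!\int b\,\partial_r^i(V-z)\,\varphi\,dr\quad(i\le1),\\
(T-\lambda_j^2)\int\zeta V_{rr}\varphi\,dr,\qquad\int\zeta(\ff-z'')\varphi\,dr,\qquad\mu_1h'\varphi(0).
\end{gather*}
In $L^2(e^{-\xi}d\xi)$, the norm of $\partial_r^i(V-z)$ is $O(\lambda^{i-2}M)$ for $i\le2$, and that of $V_t-z'$ is $O(M)$. Let $\|\varphi\|_+\le1$, in the notation of the Appendix. The terms in the first line are then $O(M)$. By Lemma \ref{profile}, those in the second line are $O\big((\beta\delta\lambda+\beta\lambda^{-1/2}+1)M\big)$. Thus \eqref{window} gives
\begin{equation}\label{Rloc}
\|\cR\|_-\lesssim\eta\lambda^{-2}M\qquad\text{for }U=\zeta(V-z).
\end{equation}

The function $U=\zeta V$ solves the same equation with $z$ replaced by $0$. In $L^2(d\xi)$, the norms of $V$ and $V_r$ are $O(\lambda^{-1/2}B^{1/2})$, and those of $V_{rr}$ and $V_t$ are $O(\lambda^{1/2}B^{1/2})$. The same list gives
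\begin{equation}\label{Rglob}
\|U_s\|\lesssim\lambda^{-3/2}B^{1/2},\qquad\|\cR\|_{(H^2)'}\lesssim(\lambda^{-1}+\beta\delta)\lambda^{-3/2}B^{1/2}\qquad\text{for }U=\zeta V .
\end{equation}

\emph{Step 4: Interior windows.} Let $0<j<j_*$ and $U=\zeta(V-z)$. Its boundary quantities are $H=x$, $F=f'/\lambda_j$ and $Y=d_j$. Apply Lemma \ref{halfline}(a) to $\chi_jU$. The first two $s$-derivatives of $\chi_j$ are $O(\eta)$, so the additional remainder also obeys \eqref{Rloc}. Multiplying by $\lambda_j^3$ and returning to the variable $t$ gives
\[
\mathcal W_j\le\lambda_j^3\int\chi_j^2\,x\,d_j'\,dt+\lambda_j^2\|\chi_jx\|_{L^2(J_j)}\|\chi_jG\|_{L^2(J_j)}+O(\Pi_j).
\]
We have $|G|\le(1+C\eps)K|h''|$. So \eqref{gain} and Young's inequality yield
\begin{equation}\label{interior}
\mathcal W_j\le\int\chi_j^2K\big[(\tfrac12+C\eps)h''^2-(\tfrac12-C\eps)\ell^4x^2\big]dt+O(\Pi_j).
\end{equation}

\emph{Step 5: End windows.} On the remaining windows take $U=\zeta V$, and put $Q_j=\lambda_j^3\cQ$ with $\cQ$ from Lemma \ref{halfline}(b). By Hardy's inequality, in $L^2(dr)$ we have
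\[
\|\zeta_rV\|\le2\eps\|V_r\|+C_\eps L^{-1/2}|h'| .
\]
Also $r\ge1-\eps$ on $\operatorname{supp}\zeta$. The bound in Lemma \ref{halfline}(b) therefore gives
\begin{equation}\label{Qj}
0\le Q_j\le\tfrac12E_1+(C\eps+C_\eps/A)B .
\end{equation}
The identity in that lemma, with \eqref{Rglob} and \eqref{window}, gives
\[
Q_j'=\lambda_j^2f'h''-\lambda_j^3(h'-y_j)y_j'+o(1)B/\delta .
\]
Substituting $h'=z+x$ and $y_j=z+d_j$, we obtain
\begin{equation}\label{endid}
\lambda_j^2f'x'=\big(Q_j-\tfrac12\lambda_j^3d_j^2\big)'+\lambda_j^3xd_j'+\big[\lambda_j^3(h'-y_j)-\lambda_j^2f'\big]z'+o(1)B/\delta .
\end{equation}
The square bracket is $O(\lambda M_0)$. By \eqref{zprime}, $\int_{J_j}z'^2\lesssim\min\{\delta,\beta\lambda^{-2}\}B$. So \eqref{M0} gives
\[
\int_{J_j}\lambda M_0|z'|\lesssim\big(\lambda\delta+K\beta\lambda^{-2}\big)^{1/2}B=o(1)B .
\]
Multiply \eqref{endid} by $\chi_j^2$ and integrate. The second term on the right is bounded by \eqref{gain}. In the first term we integrate by parts, using $Q_j\ge0$, the monotonicity of $\chi_j$, and $\lambda_0^3d_0(0)^2=o(1)B$. Up to $o(1)B$, the result is at most
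\[
\begin{cases}
Q_0(t_1)&\text{for a single window},\\
\sup_{J_0}Q_0&\text{for the first window},\\
Q_{j_*}(t_1)+\frac12\sup_{J_{j_*}}\lambda_{j_*}^3d_{j_*}^2&\text{for the last window}.
\end{cases}
\]
By \eqref{xd} and \eqref{dj}, the last supremum is at most $(\frac34+C\eps)B(t_1)$. Summing over $j$ and using \eqref{Pi}, \eqref{interior} and \eqref{Qj} proves the lemma.
\end{proof}

\begin{lemma}\label{close}
Assume that $\varrho\ge2/3$, or that $q>2$ and $k_0>0$. If $\eps$ is small, $A$ is large, and then $\sigma/N$ and $1/h_*$ are small, then \eqref{B2} holds with $\frac78B$ in place of $B$.
\end{lemma}

\begin{proof}
Multiply \eqref{energy} by $\theta$ and integrate. Since $\theta(0)E_1(0)=\err$, we get
\begin{equation}\label{total}
\theta(t_1)E_1(t_1)=\mathcal M+\int_0^{t_1}\theta\big((Tf)'x'-Gh''\big)+\err,
\end{equation}
where
\[
\mathcal M=\int_0^{t_1}\theta\Big[-\Theta\frac{h'}hE_1+\frac32T'\|V_r\|^2+(Tf)'z'-k_0\|V_t\|^2\Big].
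\]
Lemma \ref{profile} gives $\frac32T'\le(3+C\eps)\beta T$. By \eqref{equi2},
\[
\int_0^{t_1}\theta\beta\,T\|V_r\|^2\le\int_0^{t_1}\theta\beta\big(E_1-a(V,V)\big)+\err .
\]
Combining these with \eqref{slowwork} and \eqref{sharp}, we find
\[
\mathcal M\le\int_0^{t_1}\theta\beta\Big[\Big(3+\frac{2\rho_*}q-\Theta\Big)E_1+\Big(\frac{2\rho_*}q-3\Big)a(V,V)\Big]-k_0\int_0^{t_1}\theta\|V_t\|^2+\err .
\]
The constant $\rho_*$ decreases in $\varrho$. So for $\varrho\ge2/3$ we have $\rho_*\le\frac{18}5\log\frac32<1.46$, and both coefficients in the bracket are negative. If instead $q>2$ and $k_0>0$, the first integral is at most $C\int\theta\beta\|V_t\|^2+\err$ by \eqref{equi2}. The friction absorbs it, because $\beta=o(1)$. In both cases $\mathcal M\le\err$.

Now $Gh''\ge(1-C\eps)Kh''^2$, and $\theta$ is decreasing. Inserting Lemma \ref{work} in \eqref{total} gives
\[
\theta(t_1)\Big(E_1(t_1)+\frac12\int_0^{t_1}KD\Big)\le2\mathcal B+\err .
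\]
This also holds with any earlier time in place of $t_1$. For times up to $2\delta(0)$ we have $\mathcal B=0$. Hence, when $t_1>2\delta(0)$, the second term of $\mathcal B$ is itself $\err$. In all cases we conclude that
\[
E_1(t_1)+\frac12\int_0^{t_1}KD\le\Big(\frac34+C\eps+\frac{C_\eps}A+\sm\Big)B(t_1),
\]
and the lemma follows.
\end{proof}

\section{Blow-up and Growth---Proof of Theorems \ref{linear} and \ref{power}}

\subsection{Construction of Admissible Data}

\begin{lemma}\label{data}
There is a constant $C_0$, absolute if $\varrho\ge2/3$ and otherwise depending only on $\varrho$, with the following property. Let $q>1$, or let $q=1$, $\varrho\ge2/3$ and $\sigma/N$ be small in terms of $\eps$. Then for every $h_*$ there are admissible data of class $C^\infty$.
\end{lemma}

\begin{proof}
Fix a large number $T=\lambda^2$, and let $0\le b\le4\sigma^2$. Let $v$ solve
\[
(T-\Delta)\Delta v=bT,\qquad v(\varrho)=v_r(\varrho)=0,\qquad v(1)=1,\qquad\Delta v(1)=mv_r(1).
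\]
This is a coercive variational problem for the form $a(v,\Psi)+T(v_r,\Psi_r)$, with test functions vanishing at $r=1$. Its solution is smooth and depends affinely on $b$.

Decompose $\Delta v$ as in Lemma \ref{profile}, now with $w_0=b(1-\psi_0-\psi_1)$. The arguments for \eqref{slope} and \eqref{dual} give, as $\lambda\to\infty$,
\[
v_r(1)=N+b(1,\Phi)+o(1),\qquad\|(v-\Phi)_r\|\le CbL^{3/2}+o(1).
\]
Then \eqref{green} gives
\begin{equation}\label{shear}
\lambda^{-1}\big((\Delta v)_r(1)-\mu_1\big)=mN-b\big(1-m(1,\Phi)\big)+o(1).
\end{equation}

Set $u_0=hv$ with $h=(T+\gamma)^{1/2}/\|v_r\|$. The initial tension is then $T$, and $T=\ell^2(1+\sm)$. Set $u_1=h_1\Xi((r-\varrho)/L)$, where $\Xi$ is a fixed smooth function equal to $0$ near $0$ and to $1$ near $1$. The datum lies in $\mathscr D$ if
\[
g(h_1)=h\big((\Delta v)_r(1)-\mu_1\big).
\]
If $q>1$, take $b=0$ and solve this equation for $h_1$. By \eqref{shear} and \eqref{balance}, $h_1=X(1+o(1))$.

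If $q=1$, take $h_1=\sigma\lambda h=X(1+\sm)$. We then need \eqref{shear} to equal $k\sigma=mN-2\sigma^2$. Since $m(1,\Phi)\le L\le1/3$, for large $\lambda$ it is above this value at $b=0$ and below it at $b=4\sigma^2$. So a suitable $b$ exists.

Up to exponentially small errors, $y(0)=h_1$ and, by \eqref{green}, $z'(0)=bTh$. As $2\sigma^2\le mN$, this gives $z'(0)^2\le CmE_*$. Next, $V_t(0)=p-k_0u_1+bTh$, so
\[
\|V_t(0)\|^2\le\big(C\sigma^2/N^2+o(1)\big)E_* .
\]
Finally, $a(u_1,u_1)=o(1)E_*$ and $T\|\partial_ru_1\|^2+T'(0)^2\le C\ell^2X^2/L\le CE_*$. These constants do not depend on $q$, $\eps$ or $A$. So the datum is admissible once $\lambda$ is large.
\end{proof}

\subsection{Completion of the Proof}

Fix $C_0$ by Lemma \ref{data}. Then fix $\eps$ and $A>C_0$ by Lemma \ref{close}. If $q>1$, then $\sigma=0$. If $q=1$, the constants $C_0$, $\eps$ and $A$ are absolute, and so is the smallness required of $\sigma/N$. From $2\sigma^2+k\sigma=mN$ we get
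\[
\frac\sigma N\le\min\Big\{\sqrt{\tfrac12m\log(1/\varrho)},\ \frac mk\Big\}.
\]
Hence \eqref{small} provides this smallness for a suitable absolute $\eps_0$. Finally we fix a large $h_*$.

Take any admissible datum. The bounds \eqref{B1} and \eqref{B2} hold strictly at $t=0$. The quantities in them are continuous by Lemma \ref{identities}, and $z$ exists as long as the bounds hold. By Lemmas \ref{ode} and \ref{close}, they improve strictly on every interval $[0,t_1]$ on which they hold. Therefore they hold on all of $[0,t_*)$.

It follows that $h\to\infty$ as $t\to t_*$. If $t_*=\infty$, this is because $h'\ge(1-\eps)ch^{2/q}$. If $t_*<\infty$, note that \eqref{B2} and Lemma \ref{profile} bound the $\mathscr H$ norm by a power of $h$, and apply Theorem \ref{lwp}.

For $q=1$ we have $h'\asymp h^2$. So $t_*<\infty$ and $\|u_r\|\asymp h\asymp(t_*-t)^{-1}$. This proves Theorem \ref{linear}.

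For $q>1$, every quantity $\sm$ tends to zero as $h\to\infty$. Lemma \ref{profile} gives $u/h\to\Phi$ in $H^1$. In \eqref{Zeq} we have $\ell^2/\beta\gtrsim h'/h$, and the integral of $h'/h$ over $[0,t_*)$ diverges. Hence $Z\to1$, and $h'\sim ch^{2/q}$. Undoing the normalization of Section \ref{sec:wp} turns $c$ into $c_q$. Integrating $h^{-2/q}h'\to c_q$ gives the three cases of Theorem \ref{power}. \qed

\section{Appendix}

\subsection{A Beam under Tension on the Half-Line}

In this section $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(0,\infty)$, and a prime denotes $\partial_\xi$. Let $R$ be the inverse of $1-\partial_\xi^2$ with the Dirichlet condition at $0$.

\begin{lemma}
For $v\in H^1(0,\infty)$,
\begin{equation}\label{38}
(v,e^{-\xi})^2\le\tfrac38\|v\|_{H^1}^2,\qquad0\le\big((1-R)v,v\big)\le\tfrac12\|v\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use the unitary cosine transform $v\mapsto\hat v(b)$, which sends $e^{-\xi}$ to $\sqrt{2/\pi}\,(1+b^2)^{-1}$. The first bound is the Cauchy--Schwarz inequality, since $\frac2\pi\int_0^\infty(1+b^2)^{-3}db=\frac38$.

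The Neumann and Dirichlet resolvent kernels differ by $e^{-\xi_1-\xi_2}$. Hence
\[
\big((1-R)v,v\big)=\int_0^\infty\frac{b^2}{1+b^2}\,\hat v^2\,db+(v,e^{-\xi})^2 .
\]
Since $\int_0^\infty(1+b^2)^{-1}(1+b^4)^{-1}db=\pi/4$, the Cauchy--Schwarz inequality also gives
\[
(v,e^{-\xi})^2\le\int_0^\infty\frac{1+b^4}{2(1+b^2)}\,\hat v^2\,db .
\]
The two weights add up to $(1+b^2)/2$.
\end{proof}

Let $I$ be an interval. Suppose that $U\in C(I;H^2)\cap C^1(I;L^2)$ satisfies, in the sense of distributions in $s\in I$,
\begin{equation}\label{half}
(U_{ss},\varphi)+(U'',\varphi''-\varphi)+\Sigma\,\varphi(0)=\langle\cR,\varphi\rangle\qquad\text{for all }\varphi\in H^2(0,\infty),
\end{equation}
where $\Sigma\in L^2(I)$ and $\cR\in L^2(I;(H^2)')$. Put
\[
H=U(s,0),\qquad F=-U'(s,0),\qquad Y=(U,e^{-\xi}),
\]
and assume that $H_s\in L^2(I)$. Let $\|\varphi\|_+^2=\int e^\xi(\varphi^2+\varphi'^2+\varphi''^2)\,d\xi$, and let $\|\cdot\|_-$ be the dual norm.

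\begin{lemma}\label{halfline}
\emph{(a)} If $I=\mathbb R$ and $U,\Sigma,\cR$ have compact support in $s$, then
\[
\int FH_s\,ds\le\int HY_s\,ds+\|H\|_{L^2}\|\Sigma\|_{L^2}+C\big(\|H\|_{L^2}+\|H_s\|_{L^2}\big)\Big(\int\|\cR\|_-^2\,ds\Big)^{1/2}.
\]
\emph{(b)} The functional $\cQ=\frac12((1-R)U',U')+\frac12((R-R^2)U_s,U_s)$ satisfies
\[
0\le\cQ\le\tfrac14\big(\|U_s\|^2+\|U'\|^2+\|U''\|^2\big),\qquad\cQ_s=FH_s-(H-Y)Y_s+O\big(\|U_s\|\,\|\cR\|_{(H^2)'}\big).
\]
\end{lemma}

\begin{proof}
(a) Take the Fourier transform in $s$, with dual variable $\tau$. Let $a=a(\tau)\ge1$ solve $a^4-a^2=\tau^2$. For $\tau\ne0$ we test with
\[
\varphi_a=\frac{e^{-a\xi}-e^{-\xi}}{a^2-1}.
\]
This function satisfies
\[
\varphi_a(0)=0,\qquad|\varphi_a|\le\xi e^{-\xi},\qquad\varphi_a'=-\varphi_a-\frac{e^{-a\xi}}{a+1},\qquad\varphi_a''=\varphi_a+e^{-a\xi}.
\]
So $\|\varphi_a\|_+\le C$ uniformly in $\tau$. We compute
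\[
-\tau^2(\hat U,\varphi_a)=a^2\hat Y-a^2(\hat U,e^{-a\xi}),\qquad(\hat U'',e^{-a\xi})=\hat F-a\hat H+a^2(\hat U,e^{-a\xi}).
\]
Adding these gives
\[
\hat F=a\hat H-a^2\hat Y+\langle\hat\cR,\varphi_a\rangle .
\]
Pair this relation with the transform of $H_s$. The term $a\hat H$ contributes zero, because $a$ is real and even. Since $0\le a^2-1\le|\tau|$, the term $-a^2\hat Y$ contributes at most $\int HY_s\,ds+\|H\|_{L^2}\|Y_{ss}\|_{L^2}$. Finally, testing \eqref{half} with $e^{-\xi}$ gives $Y_{ss}=-\Sigma+\langle\cR,e^{-\xi}\rangle$. This proves (a).

(b) The bounds follow from \eqref{38} and $0\le R-R^2\le\frac14$. For the identity we may mollify in $s$, since the coefficients are constant. Testing \eqref{half} with $(R-R^2)U_s$, which vanishes at $\xi=0$, gives
\[
\tfrac12\partial_s\big((R-R^2)U_s,U_s\big)=(U''-RU'',U_s)+O\big(\|U_s\|\,\|\cR\|_{(H^2)'}\big).
\]
An integration by parts gives
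\[
\tfrac12\partial_s\big((1-R)U',U'\big)=FH_s-\big(U''-(RU')',U_s\big).
\]
The function $(RU')'-RU''$ lies in $L^2$ and is annihilated by $1-\partial_\xi^2$. Its value at $0$ is $(U',e^{-\xi})=Y-H$, so it equals $(Y-H)e^{-\xi}$. Adding the last two displays proves the identity.
\end{proof}

\end{document}
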